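\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\square$\par\medskip}

\title{A short proof of stability in Bondy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ning and Yuan described the 2-connected non-Hamiltonian graphs of circumference
at most $2k+1$ in which all vertices, with at most one exception, have degree at
least $k$. In this paper, we give a short proof of their theorem that relies only
on Menger's theorem. The idea is to take a cycle which is longest among the cycles
through the exceptional vertex. One inequality then determines all components
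outside this cycle and controls how they are attached to it. The theorems of
Dirac, Bondy and Voss on long cycles follow along the way.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A graph $G$ is \emph{Hamiltonian}
if some cycle passes through all its vertices, and its \emph{circumference} $c(G)$
is the maximum length of a cycle in $G$. We write $\delta(G)$ for the minimum
degree and $\overline{G}$ for the complement. The disjoint union of $G$ and $H$ is
$G\cup H$, their join is $G+H$, and $tH$ is the disjoint union of $t$ copies of
$H$. The notation $G\subseteq H$ means that $G$ is isomorphic to a subgraph of
$H$, not necessarily a spanning one.

The basic link between degrees and circumference dates from 1952.

\begin{theorem}[Dirac \cite{D52}]\label{Thm:Dirac}
Every 2-connected graph $G$ of order $n$ satisfies $c(G)\geq\min\{2\delta(G),n\}$.
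\end{theorem}

Bondy showed that the degree of one vertex may be ignored.

\begin{theorem}[Bondy \cite{B72}]\label{Thm:Bondy}
If a 2-connected graph $G$ of order $n$ has at most one vertex of degree less than
$k$, then $c(G)\geq\min\{2k,n\}$.
\end{theorem}

Voss \cite{V91} determined when the term $2\delta(G)$ in Theorem~\ref{Thm:Dirac}
cannot be raised to $2\delta(G)+2$. Ning and Yuan \cite{NY} did the same for
Theorem~\ref{Thm:Bondy}. Their result involves the following graphs.

\begin{definition}
Let $H(n,\ell,a)=K_a+(K_{\ell-2a}\cup\overline{K}_{n-\ell+a})$.
\end{definition}

\begin{definition}
Let $F_1(t,k)=K_2+(tK_{k-1}\cup K_k\cup K_1)$. To form $F(s,t,k)$, start with a
triangle $xyz$, join a copy of $sK_{k-1}\cup K_1$ completely to $\{x,z\}$, and join
a disjoint copy of $tK_{k-1}$ completely to $\{y,z\}$.
\end{definition}

We also write $S_s$ for the star of order $s$, and $M_t$ for the graph of order
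$t$ whose edges form a matching of size $\lfloor t/2\rfloor$.

\begin{theorem}[Ning and Yuan \cite{NY}]\label{Thm:main}
Let $k\geq 2$, and let $G$ be a 2-connected graph of order $n$ with at most one
vertex of degree less than $k$. If $G$ is not Hamiltonian and $c(G)\leq 2k+1$, then
$G$ is a subgraph of a graph in the following list:
\begin{itemize}
\item $H(2k+1,2k+1,k)$ if $n=2k+1$, and $H(n,2k+2,k)$ if $n\geq 2k+2$;
\item $F(s,t,k)$ with $s,t\geq 1$, and $F_1(t,k)$ with $t\geq 1$;
\item for $k=3$, $K_2+M_t$ with $t\geq 6$ and $K_2+(S_s\cup M_t)$ with $s+t\geq 6$;
for $k=4$, $K_3+M_t$ with $t\geq 7$.
\end{itemize}
\end{theorem}

Theorem~\ref{Thm:main} contains the theorem of Voss, and it is applied in
\cite{NY} to long paths and to the extremal graphs for odd wheels. The proof in
\cite{NY} takes a longest path in an edge-maximal graph and goes through a long
case analysis of the neighbors of its two ends. It uses Theorem~\ref{Thm:Bondy},
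vines of paths, a lemma of Erd\H{o}s and Gallai \cite{EG59}, and a separate
stability lemma for paths with prescribed ends.

For the case $\delta(G)\geq k$, Zhu, Gy\H{o}ri, He, Lv, Salia and Xiao \cite{Z23}
found a shorter route. They examine the components outside a longest cycle, using
Theorem~\ref{Thm:Dirac}, the Erd\H{o}s--Gallai theorem on paths with prescribed
ends, and a variant of a fan lemma of Li and Ning \cite{LN21}. This approach meets
an obstacle when one vertex has small degree. For example, when $k\geq 3$, a longest
cycle of $F_1(1,k)$ misses only the vertex of degree two, so the degree condition
says nothing about the part of the graph outside the cycle.

The purpose of this paper is to give a short proof of Theorem~\ref{Thm:main} from
Menger's theorem alone. We choose a cycle $C$ that is longest \emph{among the cycles
through the exceptional vertex}. Then every vertex outside $C$ has degree at least
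$k$. Although $C$ may be much shorter than a longest cycle, the inequality that we
need from a longest cycle still holds (Lemma~\ref{Lem:cut}). Indeed, when $C$ is cut
into arcs, the choice of $C$ controls all arcs but one, and the bound
$c(G)\leq 2k+1$ pays for the last one. The argument needs no separate treatment of
$k=2$ or of $n=2k+1$.

Several ingredients are borrowed. The use of a longest path leaving a cycle goes
back to Dirac \cite{D52}, and the first half of the proof of Lemma~\ref{Lem:clique}
follows the version of his argument given by Kostochka, Luo and McCourt \cite{KLM},
with Menger's theorem in place of their aligned paths. The second half uses
P\'osa's rotations \cite{P76}. The crossing cycles in Lemma~\ref{Lem:segment} are of
a standard kind (see \cite{CE72}). The plan of identifying the outside components
and then comparing their neighborhoods is that of \cite{Z23}, where the same three
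types of component appear. Long cycles through prescribed vertices were studied
under a minimum degree condition by Locke \cite{L85}, among others. Our contribution
is the choice of $C$ together with Lemma~\ref{Lem:cut}, and the uniform counting that
they allow.

Section~\ref{Sec:Proof} contains the proof of Theorem~\ref{Thm:main}. In
Section~\ref{Sec:Remark}, we record two corollaries of the proof and comment on its
algorithmic content.

\section{Proof of Theorem~\ref{Thm:main}}\label{Sec:Proof}

We write $|H|$ and $e(H)$ for the numbers of vertices and edges of a graph $H$, and
$d(x)$ for the degree of $x$ in $G$. For a subgraph $D$ of $G$, the
\emph{neighborhood} $N(D)$ is the set of vertices outside $D$ with a neighbor in $D$.
The subpath of a path $P$ from $x$ to $y$ is $xPy$. On an oriented cycle $C$, the
forward and backward paths from $x$ to $y$ are $x\overrightarrow{C}y$ and
$x\overleftarrow{C}y$.

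We use Menger's theorem in the following form. If $X$ and $Y$ are sets of at least
two vertices in a 2-connected graph, then there are two disjoint paths from $X$ to
$Y$, each meeting $X$ only in its first vertex and $Y$ only in its last vertex. (A
path may consist of a single vertex of $X\cap Y$.)

Throughout this section, $G$ and $k$ satisfy the hypotheses of
Theorem~\ref{Thm:main}. Let $w$ be a vertex of minimum degree, and let
\[
C\mbox{ be a longest cycle among the cycles of $G$ that contain }w.
\]
Such a cycle exists as $G$ is 2-connected. The graph $G-C$ is nonempty, and each of
its vertices has degree at least $k$ in $G$. An \emph{arc} is a subpath of $C$. An
\emph{ear} is a path of length at least two whose ends lie on $C$ and whose interior
vertices do not.

\begin{lemma}\label{Lem:cut}
{\rm (a)} If an ear $Q$ and an arc $A$ have the same ends, and $w$ is not an interior
vertex of $A$, then $e(Q)\leq e(A)$. In particular, the ends of an ear are not
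consecutive on $C$.

{\rm (b)} Cut $C$ at $r\geq 2$ vertices into arcs $A_1,\ldots,A_r$. For each $i$, let
$Q_i$ be either $A_i$ or an ear with the same ends as $A_i$; the ears need not be
disjoint. Then
\[
e(Q_1)+\cdots+e(Q_r)\leq c(G)\leq 2k+1.
\]
\end{lemma}

\begin{proof}
(a) Replacing $A$ by $Q$ in $C$ gives a cycle through $w$, which is no longer
than $C$.

(b) Number the arcs so that $w$ is not an interior vertex of any of
$A_2,\ldots,A_r$. By (a), the cycle $Q_1\cup A_2\cup\cdots\cup A_r$ has length at
least $e(Q_1)+\cdots+e(Q_r)$.
\end{proof}

We first determine the components of $G-C$.

\begin{lemma}\label{Lem:clique}
Let $D$ be a component of $G-C$. Then $D$ is complete, every vertex of $D$ is adjacent
to every vertex of $N(D)$, $|N(D)|\geq 2$, and $|D|+|N(D)|=k+1$.
\end{lemma}

\begin{proof}
A \emph{tail} is a path that starts on $C$ and has all its other vertices in $D$. Let
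$P=p_0p_1\ldots p_h$ be any longest tail. Then $h\geq 1$, and all neighbors of $p_h$
lie on $P$ or on $C$. If $a$ of them lie in $V(C)\setminus\{p_0\}$, then
\begin{equation}\label{eq:degree}
k\leq d(p_h)\leq h+a.
\end{equation}

\noindent{\bf Claim.} $a\geq 1$.

\medskip

Suppose that all neighbors of $p_h$ lie on $P$. Let $p_i$ be the first of them, and put
$Z=\{p_i,\ldots,p_h\}$. Menger's theorem gives two disjoint paths $R_1,R_2$ from $V(C)$
to $Z$. We may assume that $R_1$ ends at $p_i$. Indeed, if neither path ends there, walk
along $P$ from $p_i$ towards $p_0$ up to the first vertex $q$ of $C\cup R_1\cup R_2$. If
$q$ lies on one of the two paths, say $R_1$, replace the part of $R_1$ after $q$ by
$qPp_i$. Otherwise $q=p_0$, and we replace $R_1$ by $p_0Pp_i$.

Now $R_2$ ends at some $p_j$ with $j>i$. Let $p_g$ be the last neighbor of $p_h$ with
$g<j$. Then $R_1$, the path $p_iPp_gp_hPp_j$ and $R_2$ together form an ear. It contains
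$p_h$, all neighbors of $p_h$, and the first vertex of $R_2$, which is not in $Z$. So
its length is at least $k+1$. Cut $C$ at the ends of this ear and assign the ear to both
arcs. Lemma~\ref{Lem:cut}(b) gives $2k+2\leq 2k+1$, a contradiction. This proves the
claim.

\medskip

Cut $C$ at $p_0$ and at the $a$ neighbors of $p_h$ in $V(C)\setminus\{p_0\}$. To each of
the two arcs at $p_0$, assign the ear of length $h+1$ formed by $P$ and one more edge. To
each of the other $a-1$ arcs, assign the ear of length two through $p_h$. By
Lemma~\ref{Lem:cut}(b), $2(h+1)+2(a-1)\leq 2k+1$, so $h+a\leq k$. Hence equality holds
throughout (\ref{eq:degree}), and we have shown:
\begin{itemize}
\item[($*$)] the last vertex of any longest tail has degree $k$ and is adjacent to all
other vertices of that tail.
\end{itemize}

By ($*$), for $1\leq i<h$ the path $p_0\ldots p_{i-1}p_hp_{h-1}\ldots p_i$ is also a
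longest tail. Thus each of $p_1,\ldots,p_h$ has degree $k$, is adjacent to all other
vertices of $P$, and has no neighbor in $D$ outside $P$. As $D$ is connected, it is the
complete graph on $\{p_1,\ldots,p_h\}$.

If some $v\in N(D)$ were nonadjacent to some $x\in V(D)$, there would be a tail from $v$
to $x$ through all of $D$, contrary to ($*$). So $D$ is completely joined to $N(D)$.
Finally, $k=d(p_h)=|D|-1+|N(D)|$ and $|N(D)|=a+1\geq 2$.
\end{proof}

Let $D$ be a component of $G-C$ and $T=N(D)$. By Lemma~\ref{Lem:clique}, any two vertices
$u,v\in T$ are the ends of an ear of length $|D|+1$ through all of $D$, which we denote by
$uDv$. By Lemma~\ref{Lem:cut}(a), \emph{no two vertices of $T$ are consecutive on $C$}.
Therefore $C-T$ consists of $|T|$ nonempty paths, which we call the \emph{$T$-segments}.

\begin{lemma}\label{Lem:segment}
Let $D$ be a component of $G-C$, and put $T=N(D)$, $m=|D|$ and $r=|T|$.

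{\rm (a)} We have $(r-2)(m-1)\leq 1$. Every $T$-segment has at most $m+1$ vertices, and at
most two vertices if $r\geq 3$.

{\rm (b)} No edge and no ear joins two different $T$-segments.
\end{lemma}

\begin{proof}
(a) Let $X$ be a $T$-segment. Cut $C$ at $T$, keep the arc containing $X$, and assign an
ear of length $m+1$ to every other arc. Lemma~\ref{Lem:cut}(b) gives
$|X|+1+(r-1)(m+1)\leq 2k+1$. As $k=m+r-1$, this reads
\[
|X|\leq m+1-(r-2)(m-1),
\]
and both bounds on $|X|$ follow. Some segment avoids $w$, and it has at least $m$ vertices
by Lemma~\ref{Lem:cut}(a). Hence $(r-2)(m-1)\leq 1$.

(b) Suppose that an edge or ear $Q$ joins $x\in V(X)$ to $y\in V(Y)$, where $X$ and $Y$ are
different $T$-segments. Since $x\notin N(D)$, the path $Q$ avoids $D$. Orient $C$. Let
$u,u'$ be the vertices just before and just after $X$, and let $v,v'$ be those just before
and just after $Y$. Consider the cycles
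\[
C_1=uDv\overleftarrow{C}xQy\overrightarrow{C}u
\qquad\mbox{and}\qquad
C_2=u'Dv'\overrightarrow{C}xQy\overleftarrow{C}u'.
\]
Every vertex of $C$ lies on at least one of them. Both contain $x$, $y$, all of $D$, all
of $T$, and the other $r-2$ segments. Hence
\[
|C_1|+|C_2|\geq |C|+2+2m+r+(r-2)=|C|+2k+2.
\]
One of the two cycles contains $w$, so it has length at most $|C|$. The other then has
length at least $2k+2$, a contradiction.
\end{proof}

Next we show that two components can have different neighborhoods in only two ways.

\begin{lemma}\label{Lem:compare}
Let $D$ and $D'$ be components of $G-C$ with different neighborhoods $T$ and $T'$, where
$|T|\leq|T'|$. Then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $T=\{u,v\}$ and $T'=\{u,y\}$, where $v$ and $y$ are consecutive on $C$;
\item[{\rm (ii)}] $k=3$, $T=\{u,v\}$ and $T'=\{u,y,v\}$, where $C$ has an arc $uxyx'v$.
\end{itemize}
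\end{lemma}

\begin{proof}
Put $m=|D|$, $r=|T|$, $m'=|D'|$ and $r'=|T'|$. Since $T'\not\subseteq T$, the set $T'$
meets some $T$-segment $X$. By Lemma~\ref{Lem:segment}(b), $T'\subseteq T\cup V(X)$.

Suppose that $r\geq 3$, so that $|X|\leq 2$. Recall that $T'$ contains no two consecutive
vertices of $C$. Thus $T'$ has exactly one vertex $y$ in $X$, and $y$ is consecutive to a
vertex $u_1\in T\setminus T'$. As $r'\geq r$, we get $T'=(T\setminus\{u_1\})\cup\{y\}$ and
$m'=m$. Orient $C$ so that $y$ follows $u_1$, and let $u_1,\ldots,u_r$ be the vertices of
$T$ in cyclic order. Since $y,u_2\in T'$, the segment $X$ has a second vertex $y'$. The
cycle
\[
u_1Du_2\,y'\,yD'u_3\overrightarrow{C}u_1
\]
contains $T$, $D$, $D'$, $X$ and $r-2$ further $T$-segments. Its length is therefore at
least $r+2m+2+(r-2)=2k+2$, a contradiction.

Hence $T=\{u,v\}$ and $m=k-1$, and $T'$ lies on the arc $A$ from $u$ to $v$ that contains
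$X$. Let $b$ be the number of edges of $A$ that do not lie between the first and the last
vertex of $T'$ on $A$. Cut $C$ at $T\cup T'$. Assign the ear $uDv$ to the arc
complementary to $A$, assign ears of length $m'+1$ to the $r'-1$ arcs between successive
vertices of $T'$ on $A$, and keep any remaining arcs. As $k=m'+r'-1$,
Lemma~\ref{Lem:cut}(b) gives
\[
2k+1\geq k+(r'-1)(m'+1)+b=2k+m'(r'-2)+b.
\]
If $r'=2$, then $b=1$ because $T'\neq T$, and (i) holds after exchanging $u$ and $v$ if
necessary. If $r'\geq 3$, then $r'=3$, $m'=1$ and $b=0$. So $k=3$ and $T'=\{u,y,v\}$ with
$y\in V(X)$. Since $|X|\leq m+1=3$ and $y$ is consecutive to neither $u$ nor $v$, (ii)
holds.
\end{proof}

It remains to read off the structure of $G$.

\medskip

\noindent{\bf Proof of Theorem~\ref{Thm:main}.}
The listed graphs only grow when $s$ or $t$ increases, so we may disregard the lower bounds
on these parameters. We distinguish three cases according to the neighborhoods of the
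components of $G-C$.

\medskip

\noindent{\bf Case 1.} All components have the same neighborhood $T$.

\medskip

Put $r=|T|$ and $m=k+1-r$. By Lemmas~\ref{Lem:clique} and~\ref{Lem:segment}(b), each
component of $G-T$ is either a copy of $K_m$ outside $C$ or is spanned by one $T$-segment.
By Lemma~\ref{Lem:segment}(a), we have $m=1$, $r=2$ or $(r,m)=(3,2)$.

If $m=1$, then $r=k$, and the $k$ segments have $|C|-k\leq k+1$ vertices in total. So $G-T$
has at most one edge, and it has none if $|C|=2k$. As $n>|C|\geq 2k$, either $n=2k+1$ and
$G\subseteq H(2k+1,2k+1,k)$, or $n\geq 2k+2$ and $G\subseteq H(n,2k+2,k)$.

If $r=2$, then $m=k-1$. The two segments have at most $k$ vertices each and at most $2k-1$
in total. So $G\subseteq K_2+(tK_{k-1}\cup K_k)\subseteq F_1(t,k)$ for some $t$.

If $(r,m)=(3,2)$, then $k=4$ and every component of $G-T$ has at most two vertices. So
$G\subseteq K_3+M_t$ for some $t$.

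\medskip

\noindent{\bf Case 2.} The neighborhoods are not all equal, and each has size two.

\medskip

Every component of $G-C$ has $k-1$ vertices. By Lemma~\ref{Lem:compare}, there are
neighborhoods $T=\{u,v\}$ and $T'=\{u,y\}$ with $v,y$ consecutive on $C$. A third
neighborhood would be related to both $T$ and $T'$ as in Lemma~\ref{Lem:compare}(i). It
would thus be $\{v,y\}$, or $\{u,x\}$ with $x,v,y$ pairwise consecutive on $C$. The former
contains two consecutive vertices, and the latter contradicts $|C|\geq 4$. So only $T$ and
$T'$ occur.

Write $C=uXyvYu$. The $T$-segments are $Xy$ and $Y$, and the $T'$-segments are $X$ and $vY$.
By Lemma~\ref{Lem:segment}(a), $|X|,|Y|\leq k-1$. By Lemma~\ref{Lem:segment}(b),
$N(X)\subseteq T'$ and $N(Y)\subseteq T$. Hence every component of $G-\{u,v,y\}$ has at
most $k-1$ vertices, and its neighborhood lies in $\{u,v\}$ or in $\{u,y\}$. Thus
$G\subseteq F(s,t,k)$ for some $s$ and $t$.

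\medskip

\noindent{\bf Case 3.} The neighborhoods are not all equal, and one of them, $T'$, has size
at least three.

\medskip

By Lemma~\ref{Lem:compare}, $k=3$, $|T'|=3$, and every other neighborhood is a pair contained
in $T'$. Two different such pairs would, by Lemma~\ref{Lem:compare}(i), put two consecutive
vertices of $C$ in $T'$. So there are exactly two neighborhoods, $T=\{u,v\}$ and
$T'=\{u,y,v\}$, and $C=uxyx'vYu$, where $|Y|\leq 2$ since $|C|\leq 7$.

By Lemma~\ref{Lem:segment}(b), applied to $T$ and to $T'$, no edge joins $\{x,y,x'\}$ to $Y$,
and $xx'$ is not an edge. The components of $G-C$ with neighborhood $T'$ are single vertices,
and those with neighborhood $T$ have two vertices. Hence $G-\{u,v\}$ consists of a star with
center $y$ and of components with at most two vertices. Thus $G\subseteq K_2+(S_s\cup M_t)$
for some $s$ and $t$. This completes the proof. \hfill$\square$

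\section{Concluding remarks}\label{Sec:Remark}

\subsection{Some corollaries}

Section~\ref{Sec:Proof} uses neither Theorem~\ref{Thm:Dirac} nor Theorem~\ref{Thm:Bondy}, and
both follow from it. We may assume that $k\geq 2$, $G$ is not Hamiltonian, and
$c(G)\leq 2k+1$. In the notation of Lemma~\ref{Lem:segment}, cut $C$ at $T$ and assign an ear
through $D$ to every arc. Lemma~\ref{Lem:cut}(b) then gives
\[
c(G)\geq r(m+1)=2k+(r-2)(m-1)\geq 2k.
\]

A graph $G$ is \emph{1-tough} if $G-T$ has at most $|T|$ components for every nonempty set
$T\subseteq V(G)$. Bauer and Schmeichel \cite{BS86} proved the next statement under the
assumption $\delta(G)\geq k$.

\begin{corollary}\label{Cor:tough}
Let $k\geq 2$. If a 1-tough graph $G$ of order $n\geq 3$ has at most one vertex of degree less
than $k$, then $c(G)\geq\min\{2k+2,n\}$.
\end{corollary}

\begin{proof}
Such a graph is 2-connected, so a counterexample satisfies the hypotheses of
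Theorem~\ref{Thm:main}. Let $D$ be a component of $G-C$ and $T=N(D)$. By
Lemma~\ref{Lem:segment}(b), $D$ and the $|T|$ segments lie in different components of $G-T$, a
contradiction.
\end{proof}

\subsection{Algorithmic discussions}

The two extremal choices in Section~\ref{Sec:Proof} can be replaced by local search. Given a
2-connected graph with at most one vertex of degree less than $k$, start with any cycle $C$
through $w$. In Lemma~\ref{Lem:clique}, start with any tail, and extend it whenever one of the
tails considered in the proof can be extended at its last vertex. Every other step that fails
exhibits either a cycle of length at least $2k+2$, or a longer cycle through $w$ from which we
start again.

After at most $n$ rounds, we have a cycle of length at least $\min\{2k+2,n\}$, or all
conclusions of Section~\ref{Sec:Proof} hold. In the latter case no such cycle exists. Indeed,
$G$ is not Hamiltonian because $G-T$ has more than $|T|$ components. Moreover, $c(G)\leq 2k+1$
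because each graph listed in Theorem~\ref{Thm:main} has the form $K_r+R$, where any $r$
disjoint paths in $R$ cover at most $2k+1-r$ vertices. So such a cycle can be found, or ruled
out, in polynomial time. A decision algorithm is discussed in \cite{NY}, and Fomin, Golovach,
Sagunov and Simonov \cite{FGSS} solved a far more general problem.

\end{document}
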